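\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[$L$-functions of unitary generic representations]{On $L$-functions of unitary generic representations of quasi-split groups over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected quasi-split reductive group over a non-Archimedean local field of any characteristic. The Langlands--Shahidi $L$-functions of a tempered generic representation of a maximal Levi subgroup are known to be holomorphic for $\re(s)>0$. We treat all unitary generic representations: their $L$-functions are holomorphic for $\re(s)\ge 3/2$, and this bound is optimal. We also show, with a few listed cases left open, that a representation induced from a generic one has no unitary quotient for $\re(s)>1$. Neither result restricts the ramification.
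\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected quasi-split reductive group over a non-Archimedean local field $F$, and $M$ a maximal Levi subgroup. The Langlands--Shahidi (LS) method \cite{Sh90,Lo15} attaches $L$-functions $L(s,\sigma,r)$ to an irreducible generic representation $\sigma$ of $M$. Shahidi conjectured that they have no pole in $\re(s)>0$ when $\sigma$ is tempered. This was proved by Heiermann and Opdam \cite{HO} in characteristic $0$, and by del Castillo, Henniart and Lomel\'i \cite{dCHL} in positive characteristic. Local components of cusp forms, however, are a priori only unitary. Our purpose is to find what becomes of the theorem for unitary representations.

We prove two results. The first is that for every unitary generic $\sigma$ the functions $L(s,\sigma,r)$ have no pole in $\re(s)\geq 3/2$. There is no condition on $G$, $F$ or $r$, and the constant cannot be lowered. The second concerns the induced representation $I(s,\sigma)$, which we show to have no unitary quotient for $\re(s)>1$. It extends the third theorem of \cite{dCHL}, which deals with unramified representations of split classical groups, and supplies a genericity hypothesis which that theorem needs. The second result is not complete: we leave aside non-split groups in bad characteristic, and for six exceptional Levi subgroups we reach the constant $1$ only for tempered $\sigma$.

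Some cases of the first result follow from known descriptions of unitary duals: see \cite{Be} for general linear groups, \cite{LMT} for classical groups in characteristic $0$, and \cite{Lo19} for split classical groups in characteristic $p$. For Iwahori-spherical representations of groups of type $E$, the generic unitary dual is tabulated in \cite{BC}. Non-unitarity statements like our second result were used by Kim \cite{Ki} to study global $L$-functions. Other refinements of the tempered theory, in directions different from ours, are in \cite{Lu,So}.

We use neither types nor a classification of unitary representations of $G$. Instead we bound exponents of Jacquet modules by an uncertainty principle in small congruence subgroups. The characters of these subgroups are those of Rodier \cite{Ro} and M\oe glin--Waldspurger \cite{MW}, and for $\GL_n$ the bound recovers an estimate of Bernstein \cite{Be}. In some cases a further gain comes from a metaplectic group. That idea is borrowed from work on special nilpotent orbits \cite{Mo,JLS}. Split groups in characteristic $p$ are reached through close local fields, as in \cite{Lo19,dCHL}. Non-split orthogonal groups in characteristic $2$ need a deformation argument in the style of \cite{LMT}.

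The results are stated in Section~\ref{s:results}, and Section~\ref{s:prelim} collects known facts. Section~\ref{s:exp} proves the bound on exponents. Section~\ref{s:max} makes it explicit and proves the second result. Section~\ref{s:gen} applies it to unitary generic representations, and Section~\ref{s:L} proves the first result.

\subsection*{Notation}
We write $\mathcal O$ for the integers of $F$, $\varpi$ for a uniformizer and $q$ for the residual cardinality, and we fix a non-trivial character $\psi$ of $F$. Groups and their $F$-points are denoted by the same letter. We fix a maximal split torus, which all Levi subgroups contain. Simple roots are numbered as in Bourbaki.

Normalized induction and Jacquet functors are written $i_P$ and $j_P$, and $\sigma_\nu$ is the unramified twist of $\sigma$ by $\nu$. The \emph{exponent} $\mu$ of an irreducible $\sigma$, with central character $\omega_\sigma$, is defined by $|\omega_\sigma(y(\varpi))|=q^{-\ip{\mu}{y}}$ for central cocharacters $y$. The exponents of $\pi$ \emph{along} $P$ are those of the irreducible subquotients of $j_P\pi$.

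\section{The results}\label{s:results}

Let $P=MN$ be a maximal parabolic subgroup of $G$. It corresponds to a Galois orbit $\alpha$ of absolute simple roots. Let $\tilde\alpha$ be the sum of the corresponding fundamental weights, and put $I(s,\sigma)=i_P(\sigma_{s\tilde\alpha})$. The LS representations $r_1,r_2,\dots$ of ${}^LM$ are the graded pieces of ${}^L\n$ under $\tilde\alpha$.

\begin{theorem}\label{thm:L}
Let $\sigma$ be an irreducible unitary generic representation of $M$, and $r$ an LS representation. Then $L(s,\sigma,r)$ is holomorphic for $\re(s)\ge 3/2$. Over every $F$, each real number in $(0,3/2)$ is a pole of such a function.
\end{theorem}

Up to isogeny, the simple factor of $G$ containing $\alpha$ is the restriction of scalars of an absolutely simple group $G_\alpha$. We call $P$ \emph{singular} if the absolute type of $G_\alpha$ and the node $\alpha$ appear in the following list, which also defines a number $\kappa$.
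\[
\begin{array}{c|cccccc}
 &(G_2,1)&(F_4,3)&(E_6,4)&(E_7,3)&(E_8,7)&(E_8,5)\\ \hline
\kappa&3/2&7/6&7/6&7/6&7/6&11/10
\end{array}
\]

\begin{theorem}\label{thm:nu}
Assume that $G_\alpha$ is split, or that the characteristic of $F$ is $0$ or good for $G_\alpha$. Let $\sigma$ be an irreducible generic representation of $M$ with unitary central character. If $P$ is not singular, or if $\sigma$ is tempered, then $I(s,\sigma)$ has no irreducible unitary quotient for $\re(s)>1$. In the remaining cases this holds for $\re(s)>\kappa$.
\end{theorem}

The constant $1$ is attained, for instance by Speh representations of $\GL_{2m}$.

\begin{remark}
Take $G$ split classical, $M=\GL_m\times G_0$ and $\sigma=\tau\otimes\pi$, with $\tau$ tempered, $\pi$ unitary, and both unramified. Theorem~1.3 of \cite{dCHL}, in the version of December 2024, asserts that the unramified constituent of $I(s,\sigma)$ is not unitary for $\re(s)>1$. Some hypothesis on $\pi$ is needed. Indeed, the trivial representation of $\Sp_{2n+2}$ is that constituent for $m=1$, trivial $\tau$ and $\pi$, and $s=n+1$.

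If $\pi$ is generic, then $I(s,\sigma)$ is a standard module for $\re(s)>1$, by Proposition~\ref{prop:coord} below. Its unramified constituent is then its Langlands quotient, and the assertion is a special case of Theorem~\ref{thm:nu}.
\end{remark}

\section{Preliminaries}\label{s:prelim}

\subsection{Local factors}\label{ss:LS}
The following facts hold in every characteristic.

(L1) For tempered generic $\sigma$, $L(s,\sigma,r)$ has no pole in $\re(s)>0$. Every irreducible generic representation equals its standard module \cite{HO,HM,dCHL}.

(L2) Write a generic $\sigma$ as a standard module $i(\tau_\nu)$. The tempered representation $\tau$ is a summand of $i(\delta)$, for a generic discrete series $\delta$ of a Levi subgroup $L$ of $M$. Then \cite[\S4]{dCHL}
\begin{equation}\label{eq:prod}
L(s,\sigma,r)=\prod_\beta L(s+\ip{\nu}{\beta},\delta,r_\beta).
\end{equation}
Here $\beta$ runs over the restrictions of the weights of $r$ to $X^*(L)\otimes\mathbb R$, and $r_\beta$ is the corresponding representation of ${}^LL$.

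(L3) A standard module with generic tempered datum is reducible exactly when the local coefficient has a pole there (\cite[\S5]{CS} and (L1)). For maximal $P$ the local coefficient is $\prod_i\gamma(is,\sigma,r_i,\psi)$, up to a monomial.

(L4) Let $\sigma$ be tempered generic, and $\lambda$ the exponent of its cuspidal support. The real zeros and poles of $\gamma(s,\sigma,r,\psi)$ lie in $\frac12\mathbb Z$, and each real pole is $1\pm\ip{\lambda}{\chi}$ for a weight $\chi$ of $r$. Indeed, by \cite[\S\S3--5]{HO} and \cite[\S3]{dCHL}, the cuspidal factors with a real pole are indexed by a root system with equal parameters, and $\lambda$ is a residual point of a parabolic subsystem. So $2\lambda$ is the neutral element of an $\mathfrak{sl}_2$-triple.

(L5) In type $A$ the factors are those of Rankin--Selberg \cite{Sh84,HL13}. Write $\St(\rho,l)$ for the discrete series built from $l$ twists of a unitary cuspidal $\rho$. The factor of $\St(\rho,l)\times\St(\rho',l')$ is $1$ unless $\rho'$ is an unramified twist of $\tilde\rho$. Its poles have real part in $-|l-l'|/2-\mathbb Z_{\geq0}$, and there are real poles only if $\rho'\simeq\tilde\rho$.

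\subsection{Unitarity}\label{ss:unit}
We use the usual principles, as in \cite{LMT}. Induction preserves unitarity. If an irreducible unitary representation is induced from a Hermitian one, the latter is unitary (\emph{reduction}). In a connected family of irreducible Hermitian induced representations, all members are unitary if one is, and then so are all constituents at boundary points (\emph{deformation}).

On the simply connected cover of the derived group, an irreducible representation becomes a finite direct sum of conjugate irreducible ones \cite{He}. This preserves unitarity, genericity and the non-central part of exponents. So we may prove bounds on exponents one simple factor at a time. After extending $F$, that factor may be taken absolutely simple.

\section{Exponents of unitary representations}\label{s:exp}

Let $x$ be a cocharacter of the maximal split torus. Let $P=P(x)=MN$ be the parabolic subgroup it defines, so that $\n=\bigoplus_{i>0}\n_i$ under $x$, and put $a=x(\varpi)$. Let $\sigma$ be an irreducible representation of $M$, generic for the character $\psi\circ\ell$ of a maximal unipotent subgroup $U_M$. Here $\ell\colon U_M\to\mathbb G_a$ is an algebraic homomorphism.

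Let $X\in\g^*$ be the differential of $\ell$, extended by zero on the other weight spaces. The form $X([Y,Z])$ pairs $\n_i$ with $\bar\n_i$. Let $d_i$ be the dimension of its kernel in $\n_i$, and set
\[
b=b(x)=\tfrac12\sum_{i>0} i\,d_i .
\]

\begin{proposition}\label{prop:exp}
Suppose that $\sigma$, of exponent $\mu$, is a subquotient of $j_P\pi$ for an irreducible unitary representation $\pi$ of $G$.
\begin{enumerate}
\item[(a)] We have $-\ip{\mu}{x}\le b$.
\item[(b)] Assume that $\operatorname{char}F\neq2$, and that $x$ is the coroot of a subgroup $H\simeq\SL_2$ which fixes $X$ and acts semisimply on $\g$. Then $-\ip{\mu}{x}\le\lfloor b\rfloor$.
\end{enumerate}
\end{proposition}

\subsection{Congruence subgroups}
Embed $G$ in $\GL_e$ so that the maximal split torus is diagonal, and put $K_n=G\cap(1+\varpi^nM_e(\mathcal O))$. For large $n$ these groups have Iwahori factorizations. Extend $X$ linearly to $M_e(F)$. For a large constant $c$,
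\[
\theta_n(k)=\psi\bigl(\varpi^{-2n}X(k-1)\bigr)
\]
is a character of $K_{n+c}$ for every $n$.

If $k$ lies in a smooth closed subgroup, then $k-1$ is within $O(|k-1|^2)$ of its Lie algebra. So, after enlarging $c$, the character $\theta_n$ is trivial on the intersections of $K_{n+c}$ with $N$, with $\bar N$, and with the Borel subgroup $\bar B_M$ of $M$ opposite to $U_M$. Likewise, on $U_M\cap K_{n+c}$ it equals $u\mapsto\psi(\ell(g^{-n}ug^n))$, where $g=2\rho_M^\vee(\varpi)$.

We claim that $\sigma$ contains the character $\theta_n$ of $K_{n+c}\cap M$ for all large $n$. Let $\mathcal W$ be a Whittaker functional and choose $w$ with $\mathcal W(w)\neq0$. For large $n$, the vector $\sigma(g^n)w$ is fixed by $\bar B_M\cap K_{n+c}$. Its $\theta_n$-component is therefore its average against $\theta_n^{-1}$ over $U_M\cap K_{n+c}$. On this average, $\mathcal W\circ\sigma(g^{-n})$ takes the value $\mathcal W(w)\ne0$.

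\subsection{Eigenvectors}
In case (a) put $J=K_{n+c}$. In case (b) put $J=(H\cap K_c)K_{n+c}$, and extend $\theta_n$ trivially on $H\cap K_c$. This is possible for large $c$, because $H$ fixes $X$, and $X$ vanishes on $\mathfrak h=[\mathfrak h,\mathfrak h]$. The small central subgroup $H\cap K_c\cap M$ of $M$ acts trivially on $\sigma$. In both cases $J=J^+J_MJ^-$ with $J^+\subset N$ and $J^-\subset\bar N$, and $\sigma$ contains $\theta_n|J_M$.

Let $E$ be the orthogonal projector of $\pi$ onto its $(J,\theta_n)$-isotypic space. For $v$ in that space and $m\geq0$, the vector $\pi(a^m)v$ is fixed by $J^-$, so
\begin{equation}\label{eq:avg}
E\pi(a^m)v=\int_{J^+}\pi(ua^m)v\,du,\qquad \operatorname{vol}(J^+)=1.
\end{equation}
Hence $(E\pi(a)E)^m=E\pi(a^m)E$, and this operator lifts the action of $a^m$ on the $N$-coinvariants. By Jacquet's lemma, the image of $E$ maps onto the $(J_M,\theta_n)$-isotypic part of the coinvariants. So there is a unit vector $v_n$ in the image of $E$ with
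\begin{equation}\label{eq:eig}
E\pi(a^m)v_n=z^mv_n\quad(m\ge0),\qquad z=\delta_P^{1/2}(a)\,\omega_\sigma(a).
\end{equation}
Note that $z$ does not depend on $n$. Put $R=\sum_i i(\dim\n_i-d_i)$. Then
\[
|z|=q^{-R/2}\,q^{-\ip{\mu}{x}-b}.
\]

\subsection{Proof of (a)}
Fix $m$, take $n$ large compared with $m$, and put $w=\pi(a^m)v_n$. By \eqref{eq:avg} and \eqref{eq:eig},
\[
|z|^{2m}=\int_{J^+}\ip{\pi(u)w}{w}\,du .
\]
Let $\Lambda^+$ and $\Lambda^-$ be the intersections of $\n$ and $\bar\n$ with $\varpi^cM_e(\mathcal O)$. Write $u\in J^+$ and $\bar u\in a^mJ^-a^{-m}$ as
\[
u=1+\varpi^nY+O(\varpi^{2n}),\qquad \bar u=1+\varpi^nZ+O(\varpi^{2n}).
\]
Modulo any fixed sublattices, $u\mapsto Y$ and $\bar u\mapsto Z$ are homomorphisms onto $\Lambda^+$ and $\Ad(a^m)\Lambda^-$.

The commutator of $u$ and $\bar u$ is $1+\varpi^{2n}[Y,Z]+O(\varpi^{3n})$, and it acts on $w$ by $\psi(X([Y,Z]))$. Since $\bar u$ fixes $w$, the integrand vanishes unless $\psi(X([Y,Z]))=1$ for all $Z$. Those $Y$ form a subgroup of $\Lambda^+$ of index at least $Cq^{mR}$, with $C>0$ independent of $m$. So $|z|^{2m}\le C^{-1}q^{-mR}$ for all $m$. This gives $|z|\le q^{-R/2}$, which is (a).\qed

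\subsection{Proof of (b)}
We may assume that $2b$ is odd. Let $W$ be an $H$-stable complement in $\g$ to the radical of $X([\,\cdot\,,\cdot\,])$. Give $W\times F$ the Heisenberg law
\[
(Y,t)(Z,t')=\bigl(Y+Z,\ t+t'+\tfrac12X([Y,Z])\bigr),
\]
and put $\mathcal J=(W\times F)\rtimes H$. We construct a representation of $\mathcal J$ as a limit.

There is an analytic chart $\epsilon$ from a neighbourhood of $0$ in $\g$ to $G$ with $\epsilon(Y)=1+Y+\frac12Y^2+O(|Y|^3)$. Indeed, if a chart has quadratic term $Q(Y)$, then expanding $\epsilon(Y)\epsilon(-Y)$ shows that $2Q(Y)-Y^2\in\g$, so a quadratic change of variable corrects it. For $j=(Y,t)h\in\mathcal J$ and large $n$, set
\[
\pi_n(j)=\psi\bigl(t-\varpi^{-n}X(Y)\bigr)\,\pi\bigl(\epsilon(\varpi^nY)h\bigr).
\]
Let $j'=(Y',t')h'$ and $Z=\Ad(h)Y'$. Then
\[
\epsilon(\varpi^nY)h\,\epsilon(\varpi^nY')h'=\epsilon(\varpi^n(Y+Z))\,hh'k,
\]
where $k=1+\tfrac12\varpi^{2n}\Ad(hh')^{-1}[Y,Z]+O(\varpi^{3n})$. Hence $\pi_n(j)\pi_n(j')v_n=\pi_n(jj')v_n$ for large $n$.

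It follows that the limit of $\ip{\pi_n(j)v_n}{v_n}$ along a non-principal ultrafilter is a positive definite function on $\mathcal J$. It equals $1$ near the identity. We get a unitary representation $\Pi$ of $\mathcal J$, in which $F$ acts by $\psi$, and a smooth vector $v$ with $\ip{\Pi(a^m)v}{v}=z^m$ for $m\geq 0$.

By the Stone--von Neumann theorem, $\Pi=\omega\otimes\eta$. Here $\omega$ is the Weil representation, and $\eta$ is a genuine unitary representation of the pull-back $\tilde H$ of the metaplectic cover of $\Sp(W)$. The vector $v$ is a finite sum of products of smooth vectors. The part of $W$ of degree $i>0$ has dimension $\dim\n_i-d_i$. So the Schr\"odinger model shows that smooth coefficients of $\omega$ at $a^m$ are $O(q^{-mR/2})$.

The cover $\tilde H$ is non-trivial exactly when the Dynkin index $\sum_i i^2(\dim\n_i-d_i)$ of $H\to\Sp(W)$ is odd \cite{BD}. This index is congruent modulo $2$ to $R=\ip{2\rho}{x}-2b$. As $x$ lies in the coroot lattice, $R$ is odd.

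Now an irreducible genuine unitary representation of the metaplectic $\SL_2$ is tempered, or has exponent at most half that of the trivial representation \cite{Ge}. Its tensor product with its conjugate is therefore tempered. By \cite{CHH}, its coefficients at $a^m$ are $O(m^{1/2}q^{-m/2})$, uniformly for unit vectors fixed by a given open subgroup. This estimate passes to direct integrals, hence to $\eta$. We conclude that $|z|\le q^{-(R+1)/2}$, which is (b).\qed

\section{Maximal parabolic subgroups}\label{s:max}

In this section $G$ is absolutely simple. For maximal $P$ we put $t=\ip{\tilde\alpha}{x}$.

In characteristic $0$, $X$ corresponds to a regular nilpotent element of $\mathfrak m$. So $d_i$ is the number of irreducible summands of $\n_i$ under a principal $\SL_2$ of $M$. The $d_i$ are the same in good characteristic. Indeed, they are coranks of integer matrices, so they can only increase modulo $p$, while the dimension of the whole centralizer does not change (use $\mathfrak{gl}_n$ in type $A$; see \cite[Chapters 1 and 5]{Ca}). The tables below come from the Clebsch--Gordan rule.

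\subsection{Classical groups}
For $\GL_m\times\GL_n$ in $\GL_{m+n}$, with $x$ the fundamental coweight, we have $b=\min(m,n)/2$ and $t=mn/(m+n)$. In the other cases, let $x$ have weights $(1^m,0^n,(-1)^m)$ in the natural representation.
\[
\begin{array}{l|c|c|c}
G&d_1&d_2&t\\ \hline
\mathrm U_{2m+n}&2\min(m,n)&m&2m\ \ (m\text{ if }n=0)\\
\Sp_{2m+n}&\min(m,n)&\lceil m/2\rceil&m\\
\SO_{2m+n},\ n\text{ odd}&\min(m,n)&\lfloor m/2\rfloor&m\ \ (m/2\text{ if }n=1)\\
\SO_{2m+n},\ n\ge2\text{ even}&\min(m,n-1)+1&\lfloor m/2\rfloor&m\\
\SO_{2m}&0&\lfloor m/2\rfloor&m/2
\end{array}
\]
We allow $n=2$ for the split orthogonal group, where $P$ is not maximal, and put $t=m$ there.

We find $b\le t$, except in three cases:
\begin{itemize}
\item $\Sp_{2m+n}$ with $m$ odd and $m<n$;
\item $\SO_{2m+1}$ with $m$ even;
\item $\SO_{2m+n}$ with $m,n$ even and $m<n$.
\end{itemize}
In these cases, which we call \emph{starred}, $t$ is an integer and $b=t+\frac12$.

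\subsection{Exceptional groups}
Here $x$ is the sum of the fundamental coweights in $\alpha$. The rows for $D_4$ concern triality forms. Nodes $2$ and $4$ of $E_6$ serve for both of its forms. As a check, $\sum d_i$ is half the codimension of the orbit of $X$ in the nilpotent cone \cite[\S13.1]{Ca}.
{\footnotesize
\[
\begin{array}{lllll|lllll}
 &\alpha&(d_i)&b&t& &\alpha&(d_i)&b&t\\ \hline
D_4&2&3,1&5/2\,*&2& E_7&1&3,1&5/2\,*&2\\
 &\{1,3,4\}&3,3,1&6&6& &2&5,1&7/2&7/2\\
G_2&1&1,1,1&3&2& &3&5,3,1&7&6\\
 &2&1,1&3/2&2& &4&6,4,2,1&12&12\\
F_4&1&2,1&2&2& &5&6,3,1&15/2&15/2\\
 &2&3,2,1&5&6& &6&4,2&4&4\\
 &3&2,3,1,1&15/2\,*&6& &7&3&3/2&3/2\\
 &4&2,1&2&2& E_8&1&5,2&9/2\,*&4\\
E_6&1\text{ or }6&2&1&4/3& &2&6,4,1&17/2\,*&8\\
 &2&3,1&5/2\,*&2& &3&6,5,2,1&13&14\\
 &3\text{ or }5&4,1&3&10/3& &4&6,6,4,3,2,1&29&30\\
 &4&5,3,1&7&6& &5&7,6,4,2,1&22&20\\
{}^2E_6&\{1,6\}&4,2&4&4& &6&6,4,2,1&12&12\\
 &\{3,5\}&4,4,2,1&11&12& &7&5,3,1&7&6\\
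 & & & & & &8&3,1&5/2\,*&2
\end{array}
\]}
Put $b^*=\lfloor b\rfloor$ in the starred cases and $b^*=b$ otherwise. Then $b^*\le t$ unless $P$ is singular, in which case $b^*=\kappa t$.

\begin{proposition}\label{prop:table}
Assume that $G$ is split, or that the characteristic is $0$ or good. Let $\sigma$ be irreducible generic, of exponent $\mu$. If an irreducible unitary $\pi$ embeds in $i_P\sigma$, or is a quotient of $i_{\bar P}\sigma$, then $-\ip{\mu}{x}\le b^*$.
\end{proposition}

\begin{proof}
By the two adjunctions, $\sigma$ is a subquotient of $j_P\pi$.

Suppose first that $\operatorname{char}F=0$, or that $G$ is not split. By Proposition~\ref{prop:exp}, we only need to find $H$ in the starred cases. For classical groups, a regular nilpotent endomorphism of $F^m$ is skew for a non-degenerate form of sign $(-1)^{m-1}$. So the sum of the two isotropic spaces is $F^m\otimes F^2$ with $F^2$ symplectic, and we take $H=\SL(F^2)$. In the rows with $(d_i)=(3,1)$, we take the $\SL_2$ of the highest root. In all these cases $p\neq2$ and the weights of $H$ on $\g$ are at most $2$, so the action is semisimple.

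There remain $(F_4,3)$, $(E_8,1)$ and $(E_8,2)$ in characteristic $0$. In each, the principal $\SL_2$ of $M$ fixes a line in $\n_2$. Its centralizer thus has a root of degree $2$, with coroot $x$, and provides $H$.

Now let $G$ be split and $\operatorname{char}F=p$. Choose a field $F'$ of characteristic $0$ sufficiently close to $F$. Ganapathy's Hecke algebra isomorphisms \cite[Theorem 3.13]{Ga} transfer $\pi$ and $\sigma$ to $F'$. They match $y(\varpi)$ with $y(\varpi')$ for cocharacters $y$, so they preserve exponents. They preserve genericity and commute with parabolic induction \cite[\S4]{Ga}. They also preserve unitarity, by \cite[Corollary 1.3]{Ci} and \cite[Lemma 5.2]{Lo19}. The result over $F'$ gives the result over $F$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nu}}
If $I(s,\sigma)$ has a unitary quotient, Proposition~\ref{prop:table} applied to $\bar P$ and $-x$ gives $\re(s)\,t\le b^*$. This proves everything except the case of singular $P$ and tempered $\sigma$.

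In that case we absorb $\operatorname{Im}(s)$ into $\sigma$. We claim that $I(u,\sigma)$ is irreducible for $1<u\le\kappa$. By (L3) and (L4), reducibility requires $iu\in\frac12\mathbb Z$ to be a pole of $\gamma(\,\cdot\,,\sigma,r_i,\psi)$ for some $i$.

If $\kappa=7/6$, there are three $r_i$. For $i\le2$, the condition $u>1$ forces $u\ge5/4$. The representation $r_3$ is the standard one of a factor $A_1$, so its poles have $3u\le3/2$.

If $\kappa=11/10$, there are five $r_i$. For $i\le4$ we get $u\ge9/8$. The representation $r_5$ is the standard one of a factor $A_3$, so its poles have $5u\le5/2$.

For $G_2$, $r_1$ is a symmetric cube and $r_2$ is a character. If $\lambda=0$ in (L4), then $u\le 1$. Otherwise $\sigma$ is a twisted Steinberg representation. The four abelian factors of $r_1$ then telescope, leaving only $u=5/2$, while $r_2$ gives only $u=1/2$.

This proves the claim, and irreducibility persists slightly beyond $\kappa$. Suppose that $I(u,\sigma)$ were unitary for some $u\in(1,\kappa]$. Then all the $I(u,\sigma)$ with $u$ real would be Hermitian, and deformation would give a unitary one with $u>\kappa$. We have seen that this is impossible.\qed

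\section{Unitary generic representations}\label{s:gen}

Let $\sigma$ be an irreducible unitary generic representation of a quasi-split group $M$, with $\nu,\tau,L,\delta$ as in (L2). Since $\sigma$ is Hermitian, $\nu$ is conjugate to $-\nu$.

\subsection{}
For every parabolic subgroup $Q$ of $M$ with Levi subgroup $L$,
\begin{equation}\label{eq:occ}
\delta_\nu\ \text{ is a subquotient of }\ j_Q\sigma .
\end{equation}
Indeed, let $M_\nu$ be the Levi subgroup carrying $\tau$. By (L1) and the geometric lemma, $j_{Q\cap M_\nu}\tau_\nu$ is a subquotient of $j_Q\sigma$. Moreover $\tau$ embeds in $i_{Q\cap M_\nu}\delta$.

\begin{lemma}\label{lem:gen}
Take a simple factor of $M$ to which Proposition~\ref{prop:table} applies, and a cocharacter $x$ of it as in Section~\ref{s:max}, for any choice of positive roots. Every exponent $\mu$ of $\sigma$ along a parabolic subgroup contained in $P(x)$ satisfies $-\ip{\mu}{x}\le b^*(x)$. If $x$ is central in $L$, then $|\ip{\nu}{x}|\le b^*(x)$.

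For an arbitrary factor, the same holds with $b(x)$, computed over $F$, in place of $b^*(x)$.
\end{lemma}

\begin{proof}
Every exponent along $P(x)$ is that of an irreducible quotient $\sigma'$ of the Jacquet module. As $\sigma$ embeds in $i_{P(x)}\sigma'$, Rodier's heredity theorem shows that $\sigma'$ is generic. Apply Proposition~\ref{prop:table} or Proposition~\ref{prop:exp}(a). For the bound on $\nu$, use \eqref{eq:occ} with both $x$ and $-x$.
\end{proof}

\begin{proposition}\label{prop:coord}
In every characteristic, the usual coordinates of $\nu$ satisfy $|\nu_i|\le\frac12$ on a factor $\SL_n$, and $|\nu_i|\le1$ on a factor of unitary, symplectic or orthogonal type.
\end{proposition}

\begin{proof}
Take $\nu$ dominant, with largest coordinate $\nu_1$ repeated exactly $m$ times; in type $D$, apply a diagram automorphism if necessary. The cocharacter $x$ attached to $m$ is central in $L$. Lemma~\ref{lem:gen} and the classical table give $m\nu_1\le m/2$ for $\SL_n$, and $m\nu_1\le m$ otherwise. This covers all factors except non-split even orthogonal groups in characteristic $2$. They are treated in the rest of this section.
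\end{proof}

\subsection{Even orthogonal groups in characteristic two}
Let $\operatorname{char}F=2$. The $F$-points of the spin group form a closed cocompact normal subgroup of $\SO_{2N}$. So, by \cite{He}, we may work with the non-split group $\SO_{2N}$. Write
\begin{equation}\label{eq:blocks}
\sigma=\delta_1|\cdot|^{a_1}\times\dots\times\delta_k|\cdot|^{a_k}\rtimes\tau_0,\qquad a_i>0,
\end{equation}
with discrete series $\delta_i$ and a tempered generic $\tau_0$. We call the $\delta_i|\cdot|^{a_i}$ the \emph{blocks} of $\sigma$.

We first show that all $a_i\le3/2$. For $\GL_m\times\SO_n$, the element $X$ acts on $F^n$ with a kernel of dimension $2$. Filtering $F^m$ by a stable flag gives $d_1\le2m$. Next, $d_2$ is the dimension of the space of alternating forms on $F[T]/T^m$ for which $T$ is skew. These are the forms $\phi(vw)$, with $\phi$ linear and zero on even powers of $T$. So $d_2=\lfloor m/2\rfloor$ and $b\le3m/2$, and Lemma~\ref{lem:gen} applies.

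If $\delta_i$ is not self-dual, then $\sigma=(\delta_i|\cdot|^{a_i}\times\delta_i|\cdot|^{-a_i})\rtimes\sigma'$ with $\sigma'$ Hermitian. By reduction, $a_i\le\frac12$ and $\sigma'$ is unitary. So we may assume all $\delta_i$ self-dual. Then \eqref{eq:blocks} stays Hermitian as the $a_i$ vary independently.

Call a self-dual discrete series $\delta$ \emph{symplectic} if $L(s,\delta,\wedge^2)$ has a pole at $0$. This factor is an Artin factor \cite{HL11}. So for symplectic $\delta$, the pole at $0$ is simple and all real poles are even integers. Also, exactly one of $\St(\rho,l)$ and $\St(\rho,l+1)$ is symplectic when $\rho$ is self-dual.

If $\delta$ is symplectic and $\tau'$ is tempered generic, then $\delta\rtimes\tau'$ is irreducible. Indeed, the signed permutations of the copies of $\delta$ in the discrete support are generated by reflections at which the Plancherel measure vanishes. So they do not contribute to the $R$-group \cite{Si}.

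By (L3), the representation \eqref{eq:blocks} reduces on finitely many hyperplanes, the \emph{walls}. There are two kinds:
\begin{itemize}
\item the poles of $L(1-a_i,\delta_i\times\tau_0)\,L(1-2a_i,\delta_i,\wedge^2)$;
\item hyperplanes $|a_i\pm a_j|=w$, where $\delta_i=\St(\rho,l_i)$, $\delta_j=\St(\rho,l_j)$ and $w\in1+|l_i-l_j|/2+\mathbb Z_{\ge0}$.
\end{itemize}

\begin{lemma}\label{lem:symp}
If $\sigma$ is unitary and $\delta_1$ is symplectic, then $a_1\le\frac12$.
\end{lemma}

\begin{proof}
Choose a counterexample with $N$ minimal. Let $h$ be the exponent of the cuspidal support of $\delta_1\otimes\dots\otimes\delta_k\otimes\tau_0$. In a fixed Bernstein component, $\|h\|$ takes finitely many values. Within the component, choose the counterexample with $\|h\|$ maximal, and then with $k$ minimal.

By reduction, all $\delta_i$ are self-dual, and $\delta_1$ does not occur in the discrete support of $\tau_0$. Let $\delta_0$ be the component of that support on the orthogonal group. The product $L(s,\delta_1\times\delta_0)L(2s,\delta_1,\wedge^2)$ has at most a simple pole at $0$, because the Plancherel measure has at most a double zero there \cite{Wa}. Hence $L(s,\delta_1\times\tau_0)$ is regular at $0$. With (L1) and (L4), we see that the only wall $a_1=w$ with $0<w<3/2$ is $a_1=\frac12$.

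Let $C$ be the component containing $(a_i)$ of the complement of the walls in $\mathbb R_{>0}^k$. By deformation its points are unitary, so
\[
C\subset(\tfrac12,\tfrac32)\times(0,\tfrac32)^{k-1}.
\]

We claim that the equation of every facet of $C$ involves $a_1$. Otherwise, at a general point of some facet, the generic constituent is unitary and still has the block $\delta_1|\cdot|^{a_1}$. If the facet is $a_j=0$, then $\|h\|$ is unchanged and $k$ drops. If it is a wall, that constituent is not the Langlands quotient, by (L1). So it has smaller $\|\nu\|$. As the cuspidal support determines $\|\nu\|^2+\|h\|^2$, it has larger $\|h\|$. Both cases contradict our choice.

Suppose that $k\ge2$. For $j\geq2$, a general line in the $a_j$-direction through $C$ meets it in an interval, whose ends lie on walls involving $a_1$. If $\delta_j\simeq\delta_1$, the only possible ends in $(0,\frac32)$ are $|1-a_1|$ and $2-a_1$. But the wall $a_j=\frac12$ lies between them, so this case does not occur.

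Hence both ends have the form $w-a_1$ with $w\ge\frac32$, and the two values of $w$ differ by an integer. So $C$ is defined by $\frac12<a_1<\frac32$ and by inequalities $w_j<a_1+a_j<w_j'$ with $w_j'\ge\frac52$. It then contains points with $a_j>\frac32$, a contradiction.

Thus $k=1$, and $I(u)=\delta_1|\cdot|^u\rtimes\tau_0$ is unitary for $\frac12<u<\frac32$. It is also unitary for $0\le u<\frac12$, being irreducible there. Let $A(u)$ be the intertwining operator giving its Hermitian form. Since $A(\frac12)\ne0$, the form has the same sign on both sides of $\frac12$. Its derivative at $\frac12$ therefore vanishes on $\ker A(\frac12)$. In other words, $A'(\frac12)$ maps this kernel into the image of $A(\frac12)$, which is not generic.

On the other hand, the Whittaker functionals satisfy $\mathcal W_{-u}\circ A(u)=c(u)\mathcal W_u$, where $c$ is the inverse of the local coefficient and has a simple zero at $\frac12$. Differentiating, we find that $\mathcal W_{1/2}$ vanishes on $\ker A(\frac12)$. This is absurd, since that kernel contains the generic constituent.
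\end{proof}

Suppose finally that $a_1>1$. By Lemma~\ref{lem:symp}, $\delta_1=\St(\rho,l)$ is not symplectic. Move the $a_i$ to general position, so that $u=a_1-1$ lies in $(0,\frac12)$. Then
\[
(\delta_1|\cdot|^{u}\times\delta_1|\cdot|^{-u})\rtimes\sigma
\]
is unitary. In its generic constituent, the linked segments of $\delta_1|\cdot|^{a_1}$ and $\delta_1|\cdot|^{u}$ are replaced by their union and their intersection. The union gives the symplectic block $\St(\rho,l+1)|\cdot|^{a_1-1/2}$, contradicting Lemma~\ref{lem:symp}. This completes the proof of Proposition~\ref{prop:coord}.

\section{Poles of unitary $L$-functions}\label{s:L}

We now prove Theorem~\ref{thm:L}. In the inductive construction of the factors \cite{Sh90,Lo15}, each $r_i$ is realized as the first LS representation of another pair, whose Levi subgroup has the same root system. So we may take $r=r_1$, and $G$ absolutely simple.

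Fix a non-trivial factor of \eqref{eq:prod}. Let $-t_\beta$ be the largest real part of a pole of $L(s,\delta,r_\beta)$; by (L1), $t_\beta\ge0$. The main step is the inequality
\begin{equation}\label{eq:goal}
|\ip{\nu}{\beta}|-t_\beta\le\tfrac32 .
\end{equation}
We use repeatedly that $\nu$ takes the same value on all the weights of $r_\beta$.

\subsection{First cases}
Proposition~\ref{prop:coord} gives $|\ip{\nu}{\beta}|\le\frac32$ directly in the following cases.
\begin{itemize}
\item All simple factors of $M$ are groups $\SL_n$ over extensions of $F$. Then $\ip{\nu}{\beta}$ is a sum of at most three signed coordinates.
\item $G$ is classical. Then $\ip{\nu}{\beta}$ is a sum of at most two signed coordinates, at most one of which is not from a factor $\SL_n$.
\item $M$ has type $C_3$ in $F_4$, or ${}^2D_4$ in ${}^2E_6$. Then $\ip{\nu}{\beta}$ is half a sum of three signed coordinates.
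\end{itemize}
In the other cases, $M$ has a factor $M_1$ from the table below. Let $x_0$ be its fundamental coweight at the node adjacent to $\alpha$.
\[
\begin{array}{c|ccccccc}
M_1&B_3&{}^2A_5&D_5&D_6&D_7&E_6&E_7\\ \hline
\text{dimension of the $M_1$-part of }r_1&14&20&16&32&64&27&56\\
b^*(x_0)&3/2&3/2&1&3/2&3/2&1&3/2
\end{array}
\]
There may be a second factor $M_2$, but only when $M_1=D_5$ (then $M_2=\SL_2$ or $\SL_3$) or $M_1=E_6$ (then $M_2=\SL_2$). Write $\ip{\nu}{\beta}=e_1+e_2$ accordingly.

Let $\Omega$ be the set of $M_1$-weights of $r_\beta$, and $k=|\Omega|$. Let $k'$ be the number of its $M_2$-weights, with $k'=1$ if there is no $M_2$. We have $|e_2|\le\frac12$. If $k'\ge2$ then $e_2=0$, because $\nu$ is conjugate to $-\nu$.

For $B_3$ and ${}^2A_5$, the values of $\nu$ on the weights are $\pm\nu_1\pm\nu_2\pm\nu_3$ and $\pm\nu_i$. We call the eight weights of the first kind \emph{vertices}. In the other cases, every weight is called a vertex.

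Say that $\Omega$ is a \emph{simplex} if it consists of vertices, any two of which differ by a coroot. The $L$-factor is then a Rankin--Selberg factor for $\GL_k\times\GL_{k'}$.

\begin{lemma}\label{lem:simplex}
If $\Omega$ is a simplex and $k'=1$, then $|e_1|-t_\beta\le b^*(x_0)$. In particular \eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
The sum $y$ of the elements of $\Omega$ is central in $L$. Among the $M_1$-weights of $r_1$, those of $\Omega$ are exactly the ones with largest scalar product with $y$. Choose positive roots of $M$ for which $L$ is standard and $-y$ is dominant. Then $\Omega$ contains the lowest weight $-x_0$.

The $L$-factor is non-trivial. So by (L5), the $\GL_k$-component of $\delta$ is a twisted Steinberg representation, and $t_\beta=(k-1)/2$. Apply \eqref{eq:occ} to the standard parabolic subgroup and to its opposite, and then take Jacquet modules of the Steinberg component. We obtain exponents $\mu^\pm$ of $\sigma$, along parabolic subgroups contained in $P(\pm x_0)$, with
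\[
|\ip{\mu^\pm-\nu}{x_0}|=(k-1)/2 .
\]
Lemma~\ref{lem:gen} gives $\mp\ip{\mu^\pm}{x_0}\le b^*(x_0)$, and the result follows.
\end{proof}

\subsection{Types $B_3$ and ${}^2A_5$}
Suppose that $\Omega$ is not a simplex. Then it contains a weight with value $\pm\nu_i$, or two vertices differing in at least two signs. In the latter case, average the two vertices. Either way $|e_1|\le1$.

\subsection{Type $D_n$}
The weights are $\frac12(\pm1,\dots,\pm1)$. If two elements of $\Omega$ differ in $j$ signs, then averaging them gives $|e_1|\le(n-j)/2$.

If $\Omega$ is not a simplex, we may take $j\ge4$. This suffices, since $n\le7$ and $M_2$ occurs only for $n=5$.

There remains a simplex with $k'\ge2$, so that $n=5$ and $e_2=0$. If $k\ge2$, take $j=2$. If $k=1$, the weight is central in $L$, and Lemma~\ref{lem:gen} gives $|e_1|\le1$.

\subsection{Type $E_6$}
From now on we identify weights and coweights, with roots of norm $2$. We write $x_j$ for the fundamental weights of $M_1$.

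We first show that $|\ip{\nu}{\chi}|\le2$ for all $27$ weights $\chi$. Let $\sum c_jx_j$ be the dominant form of $\nu$ on $M_1$. Then $c_1=c_6$ and $c_3=c_5$, and we must bound $\ip{\nu}{x_6}$. We may apply Lemma~\ref{lem:gen} at any node with $c_j>0$.
\begin{itemize}
\item If $c_6>0$, then $\ip{\nu}{x_6}\le1$.
\item If $c_6=0<c_5$, then $\ip{\nu}{x_6}=\frac12\ip{\nu}{x_5}\le\frac32$.
\item If $c_6=c_5=0<c_2$, then $\ip{\nu}{x_6}=2c_4+c_2\le3c_4+2c_2=\ip{\nu}{x_2}\le2$.
\item If only $c_4$ is non-zero, the tempered case of Theorem~\ref{thm:nu} gives $c_4\le1$. So $\ip{\nu}{x_6}=2c_4\le2$.
\end{itemize}

If $\Omega$ is not a simplex, it contains two weights whose sum is the negative of a third weight. Then $|e_1|\le1$, and \eqref{eq:goal} holds.

There remains a simplex with $k'=2$, so that $e_2=0$. For $k=1$, Lemma~\ref{lem:gen} gives $|e_1|\le1$. For $k=2$, the sum of the two weights is central in $L$ and conjugate to $x_3$ or $x_5$, so $|e_1|\le\frac32$. For $k\ge3$, we have $|e_1|\le2$, and $t_\beta\ge\frac12$ by (L5).

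\subsection{Type $E_7$}
Here $G=E_8$. Adjoin the lowest weight $\chi$ of $r_\beta$ to the simple roots of $L$, and let $D$ be the connected component of $\chi$ in the resulting Dynkin diagram. Let $\xi$ be the fundamental weight of $D$ at $\chi$, and put $u=\|\xi\|^2$. Let $f$ be the order of $\xi$ modulo the root lattice of $D$.

The projection of $\chi$ orthogonally to the roots of $L$ is $\xi/u$. Let $y$ be the projection of $\xi/u$ onto the span of $E_7$. Since $\|\tilde\alpha\|^2=2$ and $\ip{\tilde\alpha}{\chi}=1$, we have
\[
\|y\|^2=1/u-1/2 .
\]
In particular $u\le2$. Also $\ip{\nu}{\beta}=\ip{\nu}{y}$, and $z=fuy$ is an integral weight of $E_7$, central in $L$.

Choose positive roots for which $L$ is standard and $z=\sum z_jx_j$ is dominant. Lemma~\ref{lem:gen} gives $|\ip{\nu}{z}|\le\sum z_jb^*(x_j)$. By the table, $b^*(x_j)=\|x_j\|^2$ for $j\neq3$, while $b^*(x_3)=7$ and $\|x_3\|^2=6$. All the $\ip{x_i}{x_j}$ are at least $1$. So the sum is at most $\|z\|^2$, unless $z=x_3$. Put
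\[
B=\|z\|^2/(fu)=f(1-u/2).
\]
We have shown that $|\ip{\nu}{\beta}|\le\frac76B$ always, and that $|\ip{\nu}{\beta}|\le B$ if $\|z\|^2\ne6$. So we are done when $B\le1$.

If $D$ is not of type $A$ and $u<2$, the possibilities are as follows.
\[
\begin{array}{c|cccccc}
(D,\chi)&D_n,\text{ vector}&D_5,\text{ spin}&D_6,\text{ spin}&D_7,\text{ spin}&E_6&E_7\\ \hline
f&2&4&2&4&3&2\\
u&1&5/4&3/2&7/4&4/3&3/2\\
B&1&3/2&1/2&1/2&1&1/2
\end{array}
\]
For $D_5$ we have $\|z\|^2=15/2$, so \eqref{eq:goal} holds in every column.

Now let $D$ be of type $A$, so that the factor is one for $\GL_l\times\GL_{l'}$ with $l\ge l'$. The case $l'=1$ is Lemma~\ref{lem:simplex}. Otherwise put $g=\gcd(l,l')$. Then $u=ll'/(l+l')$, $f=(l+l')/g$ and
\[
B=\frac{4-(l-2)(l'-2)}{2g}.
\]
So $B\le1$, unless $l'=2$ and $l$ is odd. In that case $B=2$ and $\|z\|^2=4l\neq6$, while $t_\beta\ge\frac12$ by (L5). This proves \eqref{eq:goal} in all cases.

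\subsection{End of the proof}
By \eqref{eq:prod} and \eqref{eq:goal}, there is no pole in $\re(s)>\frac32$. Suppose that there is one on the line $\re(s)=\frac32$. Then $-\ip{\nu}{\beta}-t_\beta=\frac32$ for some $\beta$. For small $\varepsilon>0$, the standard module $i(\tau_{(1+\varepsilon)\nu})$ is still irreducible, generic and Hermitian, hence unitary. Its $L$-function has a pole in $\re(s)>\frac32$, a contradiction.

Finally, take $G=G_2$ and $M=\GL_2$, with $r_1$ the twisted symmetric cube. For $0<a<\frac12$, the complementary series $|\cdot|^a\times|\cdot|^{-a}$ is unitary and generic, and its $L$-function has a pole at $s=3a$. This completes the proof of Theorem~\ref{thm:L}.\qed

\end{document}
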